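\documentclass[graybox]{svmult}

\usepackage{amsmath,amssymb}
\usepackage[bottom]{footmisc}

\begin{document}

\title*{On the quantum systems that Hamiltonian cellular automata can reproduce, with Born's rule and ontological states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Quantum systems reproduced by Hamiltonian cellular automata}
\institute{}
\maketitle

\abstract{The conserved link number of Hamiltonian cellular automata has been proposed as a discrete precursor of Born's rule. We determine when this proposal can be carried out with integer states and couplings. If the spectrum of the Hamiltonian lies in $[-2,2]$, the possible continuum limits are exactly the direct sums of single levels and resonant two-level systems. If only the motions actually used must be bounded, every finite-dimensional quantum system is obtained. These motions are integer superpositions of ontological states, all their link numbers are positive at all times, and the number of cells is optimal in the time step up to a double logarithm. We also classify all ontological motions of finite automata.}

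\section{Introduction}
\label{sec:1}

{\it Hamiltonian Cellular Automata} (CA) are deterministic systems of integers whose updating rule resembles the Schr\"odinger equation of Quantum Mechanics (QM) \cite{Elze14}. Elze has related them to the foundations of QM in two ways \cite{Elze18}. First, their conserved quantity counts {\it links}, and the relative link numbers formally become Born probabilities as the time step $l$ tends to zero. Second, there are examples in which {\it ontological states} ($\cal OS$), in the sense of 't\,Hooft \cite{tHooftBook}, evolve by permutations.

This leaves three problems. An integer Hamiltonian cannot be scaled down with $l$, so it is not clear which quantum systems arise in the limit. Link numbers can be negative, so their ratios need not be probabilities. Finally, the $\cal OS$ are known only through examples \cite{Elze17a,Elze17b,Elze18}.

We address all three. Theorem\,\ref{th:nogo} determines the continuum limits of the Hamiltonians regarded as admissible in Ref.\,\cite{Elze17a}. They exclude even a particle hopping on three sites. Theorem\,\ref{th:os} classifies the ontological motions. Theorem\,\ref{th:all} shows that, outside the admissible class, periodic superpositions of $\cal OS$ reproduce {\it every} finite-dimensional quantum system, with Born probabilities approximated by ratios of positive link numbers.

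The idea of representing quantum evolution by the slow modes of a permutation is 't\,Hooft's \cite{tHooftBook,tHooft21}. Kornyak embeds quantum systems in permutation representations with integer amplitudes \cite{Kornyak}. Related automata have been studied by Wetterich \cite{Wetterich} and in Elze's later work \cite{Elze24}. These models evolve by first-order permutation rules and do not involve an integer Hamiltonian or its link numbers. Admissible Hamiltonians, as matrices, have been classified by McKee and Smyth over $\mathbb Z$ \cite{McKeeSmyth} and by Greaves over $\mathbb Z[i]$ \cite{Greaves}. Our proofs do not use these classifications.

\section{Hamiltonian Cellular Automata -- what will be needed}
\label{sec:2}

A CA with $N<\infty$ cells is specified by a self-adjoint $N\times N$ matrix $\hat H$ of Gaussian integers. A {\it motion} is a sequence $\psi_n\in\mathbb Z[i]^N$, $n\in\mathbb Z$, with
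\begin{equation}\label{eom}
\psi_{n+1}-\psi_{n-1}=\hat D\psi_n\;,\qquad \hat D:=-i\hat H\;.
\end{equation}
If complex components are allowed, we speak of a {\it solution}. Scalar products are antilinear in the first entry, and no summation convention is used. The {\it link numbers} and {\it weights} of Ref.\,\cite{Elze18} are
\begin{equation}\label{links}
L_\alpha(n):=\mathrm{Re}\,\big(\psi_{n+1}^{\alpha *}\psi_n^\alpha\big)\;,\qquad
L:=\sum_\alpha L_\alpha(n)\;,\qquad w_\alpha(n):=L_\alpha(n)/L\;,
\end{equation}
the last for $L\neq0$. The total $L$ is conserved, since $\mathrm{Re}\,\langle\psi_n,\hat D\psi_n\rangle=0$.

Following Ref.\,\cite{Elze17a}, we call the CA {\it admissible} if $\|\hat H\|\le2$, which means that no solution grows exponentially. If $\|\hat H\|<2$, the characteristic roots belonging to each eigenvalue are distinct and of modulus one. Every solution is then bounded by a constant times the size of its initial data.

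We shall use two elementary observations, in the spirit of Kronecker's theorem on roots of unity.
\begin{itemize}
\item A bounded motion takes finitely many values and the updating is reversible, so the motion is periodic. Hence $\psi_n=\sum_z z^na_z$, where the $z$ are roots of unity and $\hat Ha_z=i(z-z^{-1})a_z$. Every eigenvalue present in the motion therefore has the form $2\sin\phi$, $|\phi|\le\pi/2$, where $e^{-i\phi}\in\{z,-z^{-1}\}$ is a root of unity. It is a zero of $\det(z^2-z\hat D-1)$, a polynomial of degree $2N$ over $\mathbb Q(i)$. Its order $k$ thus satisfies
\begin{equation}\label{euler}
\varphi(k)\le 4N\;,
\end{equation}
where $\varphi$ is Euler's function.

\item If $\psi_n$ is a solution, so is $(-1)^n\psi_{p-n}$, for any integer $p$. Comparing the values at $n=0,1$ gives $\psi_n+(-1)^n\psi_{-n}=\hat C_n\psi_0$, where $\hat C_0=2$, $\hat C_1=\hat D$ and $\hat C_{n+1}=\hat D\hat C_n+\hat C_{n-1}$. For odd $n>0$ we put $\hat Y_n:=i\hat C_n$, so that
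\begin{equation}\label{Y}
\hat Y_n\psi_0=i(\psi_n-\psi_{-n})\;.
\end{equation}
The entries of $\hat Y_n$ are Gaussian integers. On an eigenvector of $\hat H$ with eigenvalue $2\sin\phi$, the recursion gives $\hat Y_n=2\sin n\phi$. For an admissible CA, therefore, $\hat Y_n$ is self-adjoint and $\|\hat Y_n\|\le2$.
\end{itemize}

\section{Configuration space, link numbers and the reach of the Born rule}
\label{sec:3}

Let $\hat h$ be a quantum Hamiltonian on $\mathbb C^d$. The standard basis $e_1,\dots,e_d$ represents its configurations, and a unit vector $v$ yields the Born probabilities $p_a(t)=|(e^{-i\hat ht}v)_a|^2$. We allow each configuration to be represented by arbitrarily many cells.

\begin{definition}\label{def:model}
A CA with time step $l$ is an {\it $(\epsilon,T)$-model} of $\hat h$ if its cells can be partitioned into regions $\Omega_1,\dots,\Omega_d$, with unit vectors $f_a\in\mathbb C^N$ supported in $\Omega_a$, such that the following holds for $\hat Vv:=\sum_av_af_a$. For every unit vector $v$ there are a bounded motion $\psi$ and a scale $\rho>0$ with
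\begin{equation}\label{model}
\big\|\psi_n/\rho-\hat Ve^{-i\hat hnl}v\big\|\le\epsilon\qquad\mbox{for } |n|\,l\le T\;.
\end{equation}
We call $\hat h$ a {\it continuum limit} of a class of CA if, for all $\epsilon,T>0$, the class contains an $(\epsilon,T)$-model of $\hat h$ with $l\le\epsilon$.
\end{definition}

Ref.\,\cite{Elze18} corresponds to $N=d$ and $\hat V=1$. Requiring disjoint supports loses no generality among isometric encodings. Indeed, Born's rule demands that $\hat Ve_a$ have almost all of its weight in $\Omega_a$, and it is then close to a unit vector supported there.

Conversely, Eq.\,(\ref{model}) implies the Born rule for links. Let $(|n|+1)l\le T$, $\Psi:=\hat Ve^{-i\hat hnl}v$ and $\delta:=\epsilon+l\|\hat h\|\le1/10$. Both $\psi_n/\rho$ and $\psi_{n+1}/\rho$ lie within $\delta$ of $\Psi$. The Cauchy--Schwarz inequality gives $\sum_\alpha|L_\alpha(n)/\rho^2-|\Psi^\alpha|^2|\le\kappa:=2\delta+\delta^2$. Hence $|L/\rho^2-1|\le\kappa$, and
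\begin{equation}\label{born}
\sum_a\Big|\sum_{\alpha\in\Omega_a}w_\alpha(n)-p_a(nl)\Big|
\le\sum_\alpha\big|w_\alpha(n)-|\Psi^\alpha|^2\big|\le\frac{2\kappa}{1-\kappa}\le6\delta\;.
\end{equation}
We also note that Eqs.\,(\ref{Y}) and (\ref{model}) give, for odd $n$ with $0<nl\le T$,
\begin{equation}\label{Ymodel}
\big\|\hat Y_n\psi_0/\rho-2\hat V\sin(\hat hnl)\,v\big\|\le2\epsilon\;.
\end{equation}

\subsection{How many cells are needed?}

No $\hat h\neq0$ is obtained with a fixed number of cells.

\begin{proposition}\label{prop:size}
There are absolute constants $c,x_0>0$ with the following property. If $0<x:=l\|\hat h\|\le x_0$, $\epsilon\le1/10$ and $T\ge3/\|\hat h\|$, then every $(\epsilon,T)$-model of $\hat h$, admissible or not, has
$$N\ge\frac{c}{x\,\log\log(1/x)}\;.$$
\end{proposition}

\begin{proof}
Assume $x\le1/2$, and choose $v$ with $\hat hv=Ev$ and $l|E|=x$. Put $M:=\lceil1/x\rceil$, so that $1\le Mx\le3/2$ and $2Ml\le T$. Define
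$$\sigma(\phi):=\frac1M\sum_{j=1}^M\sin\big((2j-1)\phi\big)=\frac{\sin^2M\phi}{M\sin\phi}\;.$$
Average Eq.\,(\ref{Ymodel}) over $n=1,3,\dots,2M-1$ and use Eq.\,(\ref{model}) at $n=0$. This gives $\|(\sigma(\hat\phi)-\sigma(lE))\psi_0/\rho\|\le2\epsilon$, where $2\sin\hat\phi=\hat H$ on the eigenspaces present in the motion. Since $\|\psi_0/\rho\|\ge1-\epsilon$, one of these eigenvalues has $|\sigma(\phi)-\sigma(lE)|\le2/9$.

Now $|\sigma(lE)|\ge\frac23\sin^21>0.47$, so $|\sigma(\phi)|>1/5$. It follows that $\phi\ne0$ and $|\sin\phi|<5x$, whence $|\phi|<5\pi x/2$. The order of $e^{-i\phi}$ is therefore $k\ge2\pi/|\phi|>4/(5x)$. The claim follows from Eq.\,(\ref{euler}) and the bound $\varphi(k)\ge c'k/\log\log k$, valid for large $k$ \cite[Theorem 328]{HardyWright}. \qed
\end{proof}

\subsection{The continuum limits of admissible CA}

For admissible CA, adding cells helps very little.

\begin{theorem}\label{th:nogo}
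A Hamiltonian $\hat h$ is a continuum limit of admissible CA if and only if each of its columns has at most one nonzero entry. Equivalently, after reordering the configurations, $\hat h$ is a direct sum of blocks
\begin{equation}\label{blocks}
(E)\;,\;\;E\in\mathbb R\;,\qquad\mbox{and}\qquad
\begin{pmatrix}0&\omega\\ \omega^*&0\end{pmatrix}\;,\;\;\omega\ne0\;.
\end{equation}
\end{theorem}

The obstruction is the following arithmetical fact, which is uniform in the size of the matrices.

\begin{lemma}\label{lem:gap}
Let $0<g_1,g_2<1/3$ and $g_3:=4-g_1-g_2$. There is $\delta_0>0$ such that
$$\sum_{j=1}^3\|(G_j-g_j)f\|^2\ge\delta_0$$
for all positive semidefinite Gaussian integer matrices with $G_1+G_2+G_3=4$ and all unit vectors $f$.
\end{lemma}

\begin{proof}
{\it Step 1: passing to an exact eigenfunction.} We take a local limit of rooted graphs, a standard device, {\it cf.} \cite{BS}. Put $s_\beta:=\sum_j|((G_j-g_j)f)_\beta|^2$. If the lemma fails, there is a sequence of examples with $\sum_\beta s_\beta\le\delta$ and $0<\delta\to0$.

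Since $\|G_j-2\|\le2$, a row of $G_j$ has at most four nonzero off-diagonal entries. Join two indices if they are coupled by $G_1$ or $G_2$, which includes all couplings by $G_3$. This graph has degree at most $8$, so $\sum_\alpha16^{-\mathrm{dist}(\alpha,\beta)}\le2$ for every $\beta$. The numbers
$$Q_\alpha:=\sum_\beta16^{-\mathrm{dist}(\alpha,\beta)}\big(|f_\beta|^2+s_\beta/\delta\big)$$
therefore satisfy $\sum_\alpha Q_\alpha\le4=4\sum_\alpha|f_\alpha|^2$. Hence some index $o$ has $f_o\ne0$ and $Q_o\le4|f_o|^2$. Rescale $f$ so that $f_o=1$. At distance $r$ from $o$ we then have $|f_\beta|^2\le4\cdot16^r$ and $s_\beta\le4\cdot16^r\delta$.

Up to relabelling, there are finitely many possibilities for the ball of radius $r$ about $o$ together with its matrix entries. Along a diagonal subsequence, each such ball is eventually constant and the values of $f$ on it converge. In the limit we obtain Gaussian integer matrices on a countable index set. They have finitely many nonzero entries per row, are positive semidefinite on vectors of finite support, and sum to $4$. We also obtain a function $f\ne0$, not necessarily square summable, with $G_jf=g_jf$ at every index. All these properties survive the deletion of the indices at which $f$ vanishes. We may thus assume $f_\alpha\ne0$ for all $\alpha$.

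\vskip 0.1cm\noindent
{\it Step 2: the local structure.} Let $M$ be positive semidefinite, with finitely many nonzero entries per row, and let $Mf=\mu f$ with $\mu\ne0$. For $\xi$ of finite support,
\begin{equation}\label{null}
\langle\xi,M\xi\rangle=0\quad\Longrightarrow\quad M\xi=0\quad\Longrightarrow\quad\langle\xi,f\rangle=0\;.
\end{equation}
In particular, every diagonal entry of $M$ is positive. At each index $\alpha$ the three diagonal entries $(G_j)_{\alpha\alpha}$ are therefore $1,1,2$ in some order. We say that $\alpha$ has {\it type} $j$ if $(G_j)_{\alpha\alpha}=2$.

The same observation applies to $M=G_j(4-G_j)$, since $G_j$ extends to a bounded operator with $0\le G_j\le4$. The diagonal entries of this $M$ are thus at least $1$, which says that
\begin{equation}\label{rows}
\sum_{\beta\ne\alpha}|(G_j)_{\alpha\beta}|^2\le
\begin{cases}3&\mbox{if $\alpha$ has type $j$,}\\ 2&\mbox{otherwise.}\end{cases}
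\end{equation}
Suppose that $\alpha\ne\beta$, that neither has type $j$, and that $(G_j)_{\alpha\beta}\ne0$. Positivity forces $|(G_j)_{\alpha\beta}|=1$, and Eq.\,(\ref{null}) applies to $\xi=e_\alpha-(G_j)_{\beta\alpha}e_\beta$. Including the trivial cases, we find
\begin{equation}\label{equal}
(G_j)_{\alpha\beta}f_\beta\in\{0,f_\alpha\}\qquad\mbox{if neither $\alpha$ nor $\beta$ has type $j$.}
\end{equation}

\vskip 0.1cm\noindent
{\it Step 3: the contradiction.} Some index $\alpha$ has type $1$, because otherwise Eq.\,(\ref{equal}) would make $g_1$ an integer. Fix this $\alpha$ and define
$$r_{jk}:=\sum_{\beta\ \mathrm{of\ type}\ k}(G_j)_{\alpha\beta}f_\beta/f_\alpha\;,\qquad\mbox{so that}\quad
\sum_kr_{jk}=g_j\;,\quad\sum_jr_{jk}=4\delta_{k1}\;.$$
By Eq.\,(\ref{equal}), $r_{21},r_{23},r_{31},r_{32}$ are integers. Hence $r_{11}$ is an integer, while $r_{12}\equiv-g_2$ and $r_{13}\equiv-g_3$ modulo $\mathbb Z$. In particular, $r_{12}$ and $r_{13}$ are nonzero.

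Write $G:=G_1$, and let $\cal N$ be the set of indices $\beta$ of type $2$ or $3$ with $G_{\alpha\beta}\ne0$. We have just seen that $\cal N$ has at least two elements. By Eq.\,(\ref{rows}) it has at most three. With $z_\beta:=G_{\alpha\beta}f_\beta/f_\alpha$ and $Z:=\sum_{\beta\in\cal N}z_\beta$, we have
\begin{equation}\label{integer}
g_1-Z=r_{11}\in\mathbb Z\;.
\end{equation}
For distinct $\beta,\gamma\in\cal N$ there are two cases.
\begin{itemize}
\item If $G_{\beta\gamma}=0$, take $\xi=e_\alpha-G_{\beta\alpha}e_\beta-G_{\gamma\alpha}e_\gamma$. Then $\langle\xi,G\xi\rangle=2-|G_{\alpha\beta}|^2-|G_{\alpha\gamma}|^2\le0$. This must vanish, and Eq.\,(\ref{null}) gives $z_\beta+z_\gamma=1$.
\item If $G_{\beta\gamma}\ne0$, then by Eq.\,(\ref{rows}) the only nonzero off-diagonal entries of row $\beta$ are $G_{\beta\alpha}$ and $G_{\beta\gamma}$, both of modulus one. By Eq.\,(\ref{equal}), this row reads $g_1f_\beta=2f_\beta+G_{\beta\alpha}f_\alpha$. The same holds for $\gamma$, so $z_\beta=z_\gamma=1/(g_1-2)$. A third element of $\cal N$, if there is one, is not coupled to $\beta$.
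\end{itemize}
If no pair in $\cal N$ is coupled, then $Z=1$ or $Z=3/2$. Otherwise $Z=2/(g_1-2)$ or $Z=1+1/(g_1-2)$. Since $0<g_1<1/3$, the number $g_1-Z$ lies, respectively, in
$$\textstyle(-1,-\frac23)\;,\qquad(-\frac32,-\frac76)\;,\qquad(1,\frac{23}{15})\;,\qquad(-\frac12,-\frac1{15})\;.$$
None of these intervals contains an integer, contradicting Eq.\,(\ref{integer}). \qed
\end{proof}

\noindent{\it Proof of Theorem\,\ref{th:nogo}. Necessity.} Suppose that $h_{ba}\ne0$ and $h_{ca}\ne0$ with $b\ne c$, where $b$ or $c$ may equal $a$. Fix $t>0$ so small that, for $\hat y:=2\sin(\hat ht)$, both $g_1:=|y_{ba}|^2$ and $g_2:=|y_{ca}|^2$ lie in $(0,1/3)$.

Take admissible $(\epsilon,2t)$-models with $\epsilon,l\to0$, and odd $n$ with $nl\to t$. Since $\|\hat Y_n\|\le2$, Eqs.\,(\ref{model}) and (\ref{Ymodel}) imply $\|\hat Y_n\hat V-\hat V\hat y\|\to0$. Let $\hat\Pi_a$ project onto the cells of $\Omega_a$, and define on these cells
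$$G_1:=\hat\Pi_a\hat Y_n\hat\Pi_b\hat Y_n\hat\Pi_a\;,\qquad
G_2:=\hat\Pi_a\hat Y_n\hat\Pi_c\hat Y_n\hat\Pi_a\;,\qquad G_3:=4-G_1-G_2\;.$$
These are Gaussian integer matrices. They are positive semidefinite, because $\hat\Pi_b+\hat\Pi_c\le1$ and $\hat Y_n^2\le4$. The vectors $\hat\Pi_b\hat Y_nf_a-y_{ba}f_b$ and $\hat\Pi_a\hat Y_nf_b-y_{ab}f_a$ tend to zero in norm, and likewise with $c$ in place of $b$. Hence $\|(G_j-g_j)f_a\|\to0$ for $j=1,2,3$, contrary to Lemma\,\ref{lem:gap}.

\vskip 0.1cm\noindent
{\it Sufficiency.} We use the Hamiltonians of Ref.\,\cite{Elze18}, which can be written as
\begin{equation}\label{Hm}
\hat H_m=i(\hat U-\hat U^{-1})\;,\qquad\hat Ue_k=e_{k+1}\;\;(k<m)\;,\qquad\hat Ue_m=-ie_1\;.
\end{equation}
Let $m\ge4$ be even. The eigenvalues of $\hat U$ are the $m$-th roots of $-i$. They do not include $\pm i$, so $\|\hat H_m\|<2$. They include $e^{-i\pi/(2m)}$, which gives an eigenvector $\chi$ of $\hat H_m$ with eigenvalue $\lambda=2\sin(\pi/(2m))$. Since $\hat H_m$ couples only even cells to odd ones, the normalized restrictions of $\chi$ to these two sets obey $\hat H_m\chi_e=\lambda\chi_o$ and $\hat H_m\chi_o=\lambda\chi_e$.

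For a two-level block in Eq.\,(\ref{blocks}), choose an even $m$ nearest to $\pi/(2l|\omega|)$, and put $f_1=\chi_e$, $f_2=(\omega/|\omega|)\chi_o$. For a block $E\ne0$, use $\mathrm{sgn}(E)\hat H_m$ with an even $m$ nearest to $\pi/(2l|E|)$, and $f=\chi/\|\chi\|$. For $E=0$, use one uncoupled cell.

The direct sum satisfies $\hat H\hat V=2\hat V\sin(l\hat h_l)$, where $\hat h_l\to\hat h$ as $l\to0$. Thus $\rho\hat Ve^{-i\hat h_lnl}v$ is an exact solution. Round its values at $n=0,1$ to Gaussian integers. Since $\|\hat H\|<2$, the resulting motion differs from this solution by an amount bounded independently of $n$ and $\rho$. Taking first $l$ small and then $\rho$ large gives Eq.\,(\ref{model}). \qed

\vskip 0.2cm
By Sec.\,\ref{sec:2}, bounded motions contain only eigenvalues in $[-2,2]$. A CA whose bounded motions span $\mathbb C^N$ is therefore admissible. In particular, {\it CA with a complete basis of periodically permuted $\cal OS$ have no continuum limits beyond the direct sums of Eq.\,(\ref{blocks})}. This suggests looking for $\cal OS$ that span only a subspace.

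\section{Ontological states}
\label{sec:4}

We call a motion {\it ontological} if no $\psi_n$ vanishes and any two of its states are either proportional or orthogonal. This covers all the examples of Ref.\,\cite{Elze18}. It does not require an $\cal OS$ to occupy a single cell.

\subsection{All ways of avoiding superpositions}

\begin{theorem}\label{th:os}
After a shift of $n$, every ontological motion that visits $m$ rays is of one of the following kinds.

\vskip 0.1cm\noindent
{\rm(a) Flip.} Here $m\le2$, $\hat H\psi_0\in\mathbb C\psi_1$ and $\hat H\psi_1\in\mathbb C\psi_0$.

\vskip 0.1cm\noindent
{\rm(b) Cogwheel.} Here $m\ge3$, the states $\psi_1,\dots,\psi_m$ are orthogonal and of equal length, and $\psi_{n+m}=u\psi_n$ for a fixed $u\in\{\pm1,\pm i\}$.

\vskip 0.1cm\noindent
{\rm(c) Shuttle.} Here $m\ge2$, the states $\psi_1,\dots,\psi_m$ are orthogonal, and
\begin{equation}\label{ends}
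\psi_0=-\psi_2\;\;\mbox{or}\;\;\pm i\psi_1\;,\qquad\quad\psi_{m+1}=-\psi_{m-1}\;\;\mbox{or}\;\;\pm i\psi_m\;.
\end{equation}
For some $\nu>0$, we have $\|\psi_k\|^2=2\nu$ at each end $k\in\{1,m\}$ where the first alternative holds, and $\|\psi_k\|^2=\nu$ for all other $k\in\{1,\dots,m\}$.

\vskip 0.1cm\noindent
Conversely, every pattern in {\rm(b)} and {\rm(c)} occurs for an ontological motion with $N=m$. Such motions have period at most $8m$.
\end{theorem}

\begin{proof}
Let $r_n$ be the ray of $\psi_n$, and call $n$ a {\it turning time} if $r_{n-1}=r_{n+1}$. If two consecutive times are turning times, Eq.\,(\ref{eom}) gives (a). Assume from now on that this does not happen.

Then $\hat D\psi_n\ne0$ for all $n$. Indeed, if $\hat D\psi_n=0$, then $n$ is a turning time. Also $\langle\psi_n,\psi_{n+2}\rangle=\|\psi_n\|^2-\langle\hat D\psi_n,\psi_{n+1}\rangle\ne0$, so $n+1$ would be one as well.

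Call two visited rays, possibly equal, neighbours if $\hat D$ has a nonzero matrix element between them. This relation is symmetric. By Eq.\,(\ref{eom}), the neighbours of $r_n$ are exactly $r_{n-1}$ and $r_{n+1}$. The rays therefore form a connected graph in which each vertex has at most two neighbours. It is a cycle with $m\ge3$, or a path with $m\ge2$ and possibly loops at its ends. At a ray with two neighbours, the motion arrives from one and leaves towards the other. Thus it runs round the cycle, or back and forth along the path, pausing for one step at each loop.

If $n$ is not a turning time, Eq.\,(\ref{eom}) gives
\begin{equation}\label{element}
\langle\psi_{n\pm1},\hat D\psi_n\rangle=\pm\|\psi_{n\pm1}\|^2\;.
\end{equation}
Together with $\hat D^\dagger=-\hat D$, this has three consequences.
\begin{itemize}
\item If neither $n$ nor $n+1$ is a turning time, then $\|\psi_{n+1}\|=\|\psi_n\|$.
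\item At a pause, therefore, $\psi_{n+1}=c\psi_n$ with $|c|=1$. Some two consecutive states of the motion are orthogonal, so $L=0$. Hence $c=\pm i$.
\item If $n$ is a turning time, Eq.\,(\ref{element}) at the times $n\mp1$ gives $\langle\psi_n,\hat D\psi_{n\mp1}\rangle=\pm\|\psi_n\|^2$. Since $\psi_{n+1}$ and $\psi_{n-1}$ are proportional, $\psi_{n+1}=-\psi_{n-1}$. Then $\hat D\psi_n=2\psi_{n+1}$, and $2\|\psi_{n+1}\|^2=\langle\psi_{n+1},\hat D\psi_n\rangle=\|\psi_n\|^2$.
\end{itemize}
For a path, this proves (c). For a cycle, write $\psi_{n+m}=u_n\psi_n$. Applying $\hat D$ shows that $u_{n\pm1}=u_n$. The motion has constant length, so it is periodic. Thus $u$ is a root of unity in $\mathbb Q(i)$, which proves (b).

For the converse, put $\psi_k=e_k$ for $1\le k\le m$, except that $\psi_k=(1+i)e_k$ at an end where the first alternative in Eq.\,(\ref{ends}) is chosen. Define $\psi_0$ and $\psi_{m+1}$ by the pattern, and $\hat H$ by $\hat H\psi_k=i(\psi_{k+1}-\psi_{k-1})$. This is a self-adjoint Gaussian integer matrix. Its couplings are $H_{k+1,k}=i$, with the following modifications. A cogwheel has $H_{1m}=iu$. A pause contributes a diagonal entry $\pm1$. A turning end has $H_{21}=1+i$ or $H_{m,m-1}=-1+i$, except that $H_{21}=2i$ if $m=2$ and both ends turn.

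A cogwheel evidently continues as in (b), with period dividing $4m$. For a shuttle, Eq.\,(\ref{ends}) implies
$$\psi_n=s\,(-1)^n\psi_{p-n}=s'(-1)^n\psi_{p'-n}\;,\qquad p\in\{1,2\}\;,\quad p'\in\{2m,2m+1\}\;,$$
with $s,s'\in\{\pm1,\pm i\}$, because each identity equates two solutions that agree at two consecutive times. Every state is therefore a multiple of one of $\psi_1,\dots,\psi_m$ by a power of $i$, and the period divides $4(p'-p)\le8m$. \qed
\end{proof}

The two-state example of Ref.\,\cite{Elze18} is a flip, and the family of Eq.\,(\ref{Hm}) gives the cogwheels with $u=-i$. Shuttles do not appear there. The theorem also makes precise the argument of Ref.\,\cite{Elze17b} that Eq.\,(\ref{eom}) permits only very simple ontological dynamics.

\subsection{A CA and its $\cal OS$ for every quantum system}

Theorem\,\ref{th:os} fixes how the $\cal OS$ move, but not how they lie relative to the cells. This freedom suffices to obtain any $\hat h$, including the Hamiltonians of finite interacting spin systems.

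\begin{theorem}\label{th:all}
Let $\hat h$ be any Hamiltonian on $\mathbb C^d$, and let $0<\epsilon<1$ and $T>0$. For every sufficiently small $l$ there is an $(\epsilon,T)$-model of $\hat h$ with
$$N=2q\;,\qquad q=\lceil14\pi dT/(\epsilon l)\rceil\;,\qquad f_a=e_a\quad(1\le a\le d)\;.$$
It has an ontological cogwheel motion $b_n$ of period $q$. For every unit vector $v$, the motion in Eq.\,(\ref{model}) can be chosen such that
\begin{equation}\label{claims}
\psi_n=\sum_{s=1}^q\xi_s\,b_{n+s}\;,\;\;\xi_s\in\mathbb Z[i]\;,\qquad\mbox{and}\qquad
L_\alpha(n)\ge1\;\;\mbox{for all $\alpha$ and all $n\in\mathbb Z$}\;.
\end{equation}
\end{theorem}

The weights thus form a probability distribution at every step. By Eq.\,(\ref{born}), those of the first $d$ cells approximate the Born probabilities, with total error at most $6\delta$.

\begin{proof}
{\it Step 1: frequencies.} Put $\eta:=\epsilon/7$ and $\tau:=2\pi dT/\eta$, so that $q=\lceil\tau/l\rceil$. Let $\hat hu_j=E_ju_j$, with orthonormal $u_j$. A closed interval of length $d$ contains at least $d$ integers. We can therefore choose distinct integers $k_j$ with $|k_j-E_j\tau/(2\pi)|\le d/2$, that is, $|2\pi k_j/\tau-E_j|\le\eta/(2T)$. For small $l$, we have $q>2d$, the $k_j$ are distinct modulo $q$, and
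\begin{equation}\label{freq}
|2\pi k_j/(ql)-E_j|\le\eta/T\;.
\end{equation}

\vskip 0.1cm\noindent
{\it Step 2: amplitudes without zeros.} For $c,\gamma\in\mathbb C^d$ let $F_{c,\gamma}(\theta):=\sum_j\gamma_jc_je^{-ik_j\theta}$. Let $\Gamma$ consist of the following nonzero vectors: $(1,\dots,1)$, the $e_j$, and $((u_1)_a,\dots,(u_d)_a)$ for $1\le a\le d$. Call $c$ {\it good} if no $F_{c,\gamma}$ with $\gamma\in\Gamma$ has a real zero.

For fixed $\gamma$, the $c$ for which a zero exists form the set
$$\big\{(e^{ik_j\theta}c'_j)_j\;:\;\theta\in\mathbb R\;,\;\textstyle\sum_j\gamma_jc'_j=0\big\}\;.$$
This is a smooth image of a manifold of real dimension $2d-1$, so it has measure zero in $\mathbb C^d$. Goodness is invariant under rescaling. Hence there is a finite set $\cal C$ of good unit vectors, independent of $l$, which comes within $\eta$ of every unit vector. By uniform continuity, for small $l$,
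\begin{equation}\label{positive}
\mathrm{Re}\,\big[F_{c,\gamma}(\theta+2\pi/q)^*F_{c,\gamma}(\theta)\big]>0
\qquad\mbox{for all }\theta\in\mathbb R,\;c\in{\cal C},\;\gamma\in\Gamma\;.
\end{equation}
We now fix such an $l$.

\vskip 0.1cm\noindent
{\it Step 3: orienting the cogwheel.} Let $\hat Se_s=e_{s+1}$ on $\mathbb C^q$, with indices modulo $q$. The vectors $\chi_j$ with components $q^{-1/2}e^{2\pi ik_js/q}$ are orthonormal, and $\hat S\chi_j=e^{-2\pi ik_j/q}\chi_j$. Identify $\mathbb C^d$ with the first $d$ coordinates of $\mathbb C^q$. Divide the other coordinates into $d$ nonempty sets, with normalized indicator vectors $\iota_j$. Choose a unitary $\hat W_0$ with
$$\hat W_0\chi_j=\cos\eta\;u_j+\sin\eta\;\iota_j\;.$$

For $c\in\cal C$ put $\zeta_c:=\sum_jc_j\chi_j$. As a function of $n$, every component of $\hat S^n\zeta_c$ or of $\hat W_0\hat S^n\zeta_c$ is a nonzero constant times $F_{c,\gamma}(\theta_0+2\pi n/q)$, for some $\gamma\in\Gamma$ and some $\theta_0$. By Eq.\,(\ref{positive}), the expressions $L_\alpha(n)$ formed from these two sequences are all strictly positive. By periodicity these are finitely many inequalities, so they persist under small changes of $\hat W_0$ and of the $\zeta_c$.

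Unitary matrices over $\mathbb Q(i)$ are dense in the unitary group, as the Cayley transforms $(1-iX)(1+iX)^{-1}$ of self-adjoint matrices $X$ over $\mathbb Q(i)$ show. We can thus choose a unitary $\hat W$ and vectors $\zeta'_c$, all over $\mathbb Q(i)$, which preserve the inequalities and satisfy $\|\hat W-\hat W_0\|\le\eta$ and $\|\zeta'_c-\zeta_c\|\le\eta$.

\vskip 0.1cm\noindent
{\it Step 4: the integer Hamiltonian.} Choose an integer $R\ge1/\eta$ such that $\hat A:=R\hat W$ has Gaussian integer entries. With $\hat K:=i(\hat S-\hat S^{-1})$, define
\begin{equation}\label{H}
\hat H:=\begin{pmatrix}0&\hat A\hat K\\ \hat K\hat A^\dagger&\;(1-R^2)\hat K\end{pmatrix}\;,\qquad
\hat B:=\begin{pmatrix}\hat A\\ 1\end{pmatrix}\;.
\end{equation}
The matrix $\hat H$ is self-adjoint and has Gaussian integer entries. From $\hat A^\dagger\hat A=R^2$ we obtain
$$\hat H\hat B=\hat B\hat K\;,\qquad\hat B^\dagger\hat B=R^2+1\;.$$
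Since $-i\hat K=\hat S-\hat S^{-1}$, the sequence $\hat B\hat S^n\xi$ is a $q$-periodic motion for every $\xi\in\mathbb Z[i]^q$. In particular, $b_n:=\hat Be_n$ runs through $q$ orthogonal states of equal length. It is an ontological cogwheel.

\vskip 0.1cm\noindent
{\it Step 5: the motion representing $v$.} Choose $c\in\cal C$ with $\|v-\sum_jc_ju_j\|\le\eta$, and an integer $r>0$ with $\xi:=r\zeta'_c\in\mathbb Z[i]^q$. Put $\psi_n:=\hat B\hat S^n\xi$ and $\rho:=rR$. By Step 3 the link numbers of $\psi$ are positive, and they are integers. This proves Eq.\,(\ref{claims}).

It remains to estimate $\psi_n/\rho=(\hat W\hat S^n\zeta'_c,\;R^{-1}\hat S^n\zeta'_c)$ for $|n|\,l\le T$. The second block has norm at most $(1+\eta)/R\le2\eta$. In the first block we make five successive replacements:
$$\zeta'_c\to\zeta_c\;,\quad\hat W\to\hat W_0\;,\quad\hat W_0\chi_j\to u_j\;,\quad
e^{-2\pi ik_jn/q}\to e^{-iE_jnl}\;,\quad c_j\to\langle u_j,v\rangle\;.$$
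Each changes the vector by at most $\eta$. For the third the change is $2\sin(\eta/2)$, and for the fourth we use Eq.\,(\ref{freq}). The result is $e^{-i\hat hnl}v$, so Eq.\,(\ref{model}) holds with error at most $7\eta=\epsilon$. The cells $\alpha>d$ may be assigned to the regions arbitrarily. \qed
\end{proof}

For fixed $\hat h$, $\epsilon$ and $T$, we have $N=\mathrm O(1/l)$. In the range covered by Proposition\,\ref{prop:size}, no construction can improve on this by more than a factor of order $\log\log(1/l)$.

\section{Conclusion}
\label{sec:5}

Whether link counting yields the Born rule for a general quantum system depends on which motions are required to be bounded. If all of them are, or merely enough to span the state space, only single levels and resonant two-level systems survive the continuum limit. If the requirement is imposed only on an invariant sublattice, every finite-dimensional system is obtained. The quantum states are then integer superpositions of the $\cal OS$ of a single cogwheel, and negative link numbers can be avoided altogether.

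The Hamiltonians of Eq.\,(\ref{H}) have exponentially growing motions outside this sublattice. Theorem\,\ref{th:nogo} shows that this cannot be avoided for general $\hat h$. Since the updating is exact, a motion that starts in the sublattice never excites them.

Our continuum limit concerns slowly varying amplitudes, linearly encoded, on arbitrary but finite time intervals. The results relate counts to Born probabilities and do not explain the randomness of individual outcomes. Moreover, the couplings in Eq.\,(\ref{H}) are large and are not sparse. It remains open whether Theorem\,\ref{th:all} has a counterpart with bounded couplings and boundedly many neighbours per cell.

\end{document}
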